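\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fluctuation correction to the Maier-Saupe transition]
{Fluctuation correction to the Maier-Saupe transition and failure of the mean-field bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic-nematic transition of the Lebwohl-Lasher lattice model with reflection positive ferromagnetic couplings. We first determine the leading correction to the Maier-Saupe transition point, as a special case of a formula for first-order transitions of vector spin systems. We then show that this correction can have either sign. In particular, the mean-field upper bound on the transition temperature, which holds for Ising and $O(N)$ ferromagnets, is false for nematics. On $\ZZ^3$ there are translation invariant, exponentially decaying ferromagnetic couplings for which nematic long-range order is present strictly above the Maier-Saupe temperature.
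\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nematic liquid crystal the axes of elongated molecules share a common direction. On heating, this order is lost through a first-order transition; see \cite{DG} for the physical background. Two descriptions of the transition are in common use. The Lebwohl-Lasher model is a Gibbs measure for interacting molecules on a lattice. The Maier-Saupe theory is its mean-field approximation, in which each molecule feels only the average orientation of the others. Since the approximation discards fluctuations, it is usually expected to overestimate the transition temperature. We show that it need not do so, and we compute the quantity that decides the matter.

\medskip
{\bf Notations and conventions.}
Spins take values in the unit sphere of a Euclidean space $E$ of dimension $D$. Their a priori distribution $\nu$ is a probability measure with mean zero. For $b\in E$ we set
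\[
\omega(b)=\log\int e^{b\cdot S}\,\ud\nu(S),\qquad g=\nabla\omega,\qquad \CC=\nabla^2\omega .
\]
Thus $g(b)$ and $\CC(b)$ are the mean and the covariance of the tilted measure $e^{b\cdot S-\omega(b)}\ud\nu$. We have $|g|\le1$ and $0\le\CC\le1$, and $\CC$ is Lipschitz. For an operator on $E$, $|\cdot|$ is the operator norm.

We write $\Lambda=(\ZZ/L\ZZ)^d$, where $L\ge4$ is even, and $V=L^d$. For maps $f,h:\Lambda\to E$ we put
\[
(f,h)=\frac1V\sum_{x}f_x\cdot h_x,\qquad \|f\|^2=(f,f).
\]
Integrals $\int\ud k$ are over $[-\pi,\pi]^d$ and are normalized to have total mass one. The symbol $\langle\cdot\rangle$ denotes a Gibbs average.

\subsection{The Lebwohl-Lasher model}
Let $d\ge3$. We call $J:\ZZ^d\to[0,\infty)$ {\it admissible} if it has the following properties.
\begin{enumerate}
\item $J(0)=0$, $\sum_xJ(x)=1$, $J$ is even in each coordinate, and $J(e_j)>0$ for $1\le j\le d$.
\item The periodized couplings $J^L_{xy}=\sum_{z\in\ZZ^d}J(x-y+Lz)$ are reflection positive. That is, if $\theta$ is the reflection $x_j\mapsto1-x_j$ and $\Lambda_+=\{1\le x_j\le L/2\}$, then the matrix $(J^L_{x,\theta y})_{x,y\in\Lambda_+}$ is positive semidefinite, for every $j$ and $L$.
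\end{enumerate}
The Gibbs measure at inverse temperature $\beta$ is
\begin{equation}\label{gibbs}
\frac1{Z_L}\exp\Big(\frac\beta2\sum_{x,y\in\Lambda}J^L_{xy}\,S_x\cdot S_y\Big)\prod_x\ud\nu(S_x).
\end{equation}
The pressure $p(\beta)=\lim_{L}V^{-1}\log Z_L$ exists and is convex. The order parameter is $M=V^{-1}\sum_xS_x$, and the system has {\it long-range order} if $\liminf_L\langle|M|^2\rangle>0$. We refer to \cite{Bis} for these notions.

The strength of the fluctuations is measured by
\begin{equation}\label{delta}
\delta=\delta(J)=\int\frac{\hJ(k)^2}{1-\hJ(k)}\,\ud k,\qquad \hJ(k)=\sum_xJ(x)e^{ik\cdot x}.
\end{equation}
This is the expected number of returns to the origin of the random walk with step distribution $J$. It is finite, because $1-\hJ(k)$ is bounded below by a positive multiple of $|k|^2$.

In the {\it nematic model} with $N\ge3$ components, $E$ is the space of symmetric traceless $N\times N$ matrices, so that $D=(N-1)(N+2)/2$. The measure $\nu$ is the law of
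\[
S(n)=\sqrt\zeta\,\Big(n\otimes n-\frac1N I\Big),\qquad \zeta=\frac N{N-1},
\]
where $n$ is uniform on $\mathbb S^{N-1}$. The physical case is $N=3$. Then $S(n)\cdot S(n')=\frac32(n\cdot n')^2-\frac12$, which is the interaction of Lebwohl and Lasher \cite{LL}. Long-range order at low temperature was proved in \cite{AZ}.

\subsection{The Maier-Saupe theory}
The mean-field free energy and the mean-field pressure are
\[
\Psi_\beta(m)=\frac\beta2|m|^2-\omega(\beta m),\qquad p_\MF(\beta)=-\min_{m\in E}\Psi_\beta(m).
\]
For the nematic model this is the theory of Maier and Saupe \cite{MS}. Critical points of $\Psi_\beta$ solve $m=g(\beta m)$, and hence lie in the unit ball. We express a nondegenerate first-order transition by the following hypothesis.

\medskip
\noindent{\bf (A)} {\it There is $\beta_*>0$ such that $\Psi_{\beta_*}\ge0$, with zero set $\CZ=\{0\}\cup\CM$. Here $\CM$ is one orbit of a compact group of linear isometries preserving $\nu$, and it lies on a sphere $|m|=\lambda_*>0$. Moreover, for some $c>0$,}
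\[
\Psi_{\beta_*}(m)\ge c\,\dist(m,\CZ)^2\qquad\text{for }|m|\le1 .
\]

Under (A), the point $m=0$ is the only minimizer when $\beta<\beta_*$, and it is not a minimizer when $\beta>\beta_*$. We verify (A) for every nematic model in Section 2. For $N=3$ one has the familiar values $\beta_*\approx4.54$ and $\lambda_*\approx0.43$.

For $m\in\CZ$, the linearization of the map $m\mapsto g(\beta_*m)$ is
\[
\Gamma_m=\beta_*\,\CC(\beta_*m).
\]
The Hessian of $\Psi_{\beta_*}$ at $m$ is $\beta_*(1-\Gamma_m)$, so $0\le\Gamma_m\le1$. The spectrum of $\Gamma_m$ is the same at all points of $\CM$, and we write $\Gamma_+$ for any one of these operators. We define
\begin{equation}\label{ell}
\ell_a=-\frac12\int\log\det\big(1-\hJ(k)\,\Gamma_a\big)\,\ud k,\qquad a\in\{0,+\}.
\end{equation}

\subsection{Motivations and main results}
The {\it mean-field bound} is the statement that a ferromagnet has no long-range order above its mean-field transition temperature, whatever the couplings $J\ge0$ are. It was proved for the Ising model by Fisher \cite{Fi} and Griffiths \cite{Gr}, and for $O(N)$ spins in \cite{DLP,Si,AS}. In all these models the mean-field transition is continuous. For the nematic model, simulations with nearest-neighbor couplings on $\ZZ^3$ give a transition temperature about $15\%$ below the Maier-Saupe value \cite{FZ}, in agreement with the bound. To our knowledge, the bound has been neither proved nor disproved for nematics.

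The closest rigorous results are those of Biskup and Chayes \cite{BC} and of Biskup, Chayes and Crawford \cite{BCC}. They proved that a first-order mean-field transition persists in the lattice system, near $\beta_*$, when $\delta$ is small. Their comparison controls the free energy up to an error of order $\delta$. It therefore does not tell on which side of $\beta_*$ the transition lies. A continuum nematic model in the Kac limit is treated in \cite{EG}.

In the physics literature, \eqref{ell} is the Gaussian approximation to the fluctuation free energy, which goes back at least to Brout \cite{Br}; see \cite{HCK} for a nematic fluid. Projective lattice models with many components were studied by non-rigorous methods in \cite{KS,TS}. Transition temperatures above the mean-field value were observed numerically in \cite{KPA}, for a different class of models with antiferromagnetic many-body interactions.

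Our first result identifies the term of order $\delta$ in the transition point.

\begin{theorem}\label{thm1}
Assume {\rm(A)}. There are $\delta_0,C>0$, depending only on $\nu$, with the following property. For every $d\ge3$ and every admissible $J$ with $\delta\le\delta_0$, there is a point $\beta_c$ such that
\begin{equation}\label{main}
\Big|\beta_c-\beta_*-\frac{2(\ell_0-\ell_+)}{\lambda_*^2}\Big|\le C\delta^{5/4},
\end{equation}
the derivative $p'$ jumps at $\beta_c$ by at least $\lambda_*^2/2-C\delta^{1/2}>0$, and
\begin{equation}\label{order}
\begin{aligned}
\limsup_{L}\langle|M|^2\rangle&\le C\delta^{1/2}&&\text{for all }\beta<\beta_c,\\
\liminf_{L}\langle|M|^2\rangle&\ge\lambda_*^2-C\delta^{1/2}&&\text{for all }\beta>\beta_c .
\end{aligned}
\end{equation}
\end{theorem}

Next we consider couplings that have range $R$ along one axis and range one across it. Write $x=(x_1,x')\in\ZZ\times\ZZ^{d-1}$. For $R\ge1$ and $0<\kappa\le\frac12$, let
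\begin{equation}\label{chain}
J(x)=c_R\,e^{-|x_1|/R}\,h(x')\quad(x\ne0),\qquad
h(x')=\begin{cases}1-\kappa,&x'=0,\\ \frac{\kappa}{2(d-1)},&|x'|=1,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
We set $J(0)=0$ and choose $c_R$ so that $\sum_xJ(x)=1$.

\begin{theorem}\label{thm2}
Consider the nematic model with any $N\ge3$, on $\ZZ^d$ with any $d\ge3$, and with the couplings \eqref{chain}. For every sufficiently small $\kappa>0$ there is $\mathsf B>0$ such that
\[
\beta_c=\beta_*-\frac{\mathsf B}{R}+o\Big(\frac1R\Big)\qquad\text{as }R\to\infty .
\]
In particular, for large $R$ the system has long-range order on a nonempty interval of temperatures strictly above the Maier-Saupe temperature $1/\beta_*$.
\end{theorem}

When the number of components is large, no anisotropy is needed.

\begin{theorem}\label{thm3}
Consider the nematic model with the nearest-neighbor couplings $J(\pm e_j)=1/(2d)$. For fixed $N\ge3$ and $d\to\infty$,
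\[
\beta_c=\beta_*+\frac{\mathsf A_N}{d}+O(d^{-5/4}),\qquad
\mathsf A_N=\frac{\tr\Gamma_0^2-\tr\Gamma_+^2}{4\lambda_*^2}.
\]
We have $\mathsf A_3>0$, whereas $\mathsf A_N<0$ for all $N\ge12$. In the latter case the mean-field bound fails for all large $d$.
\end{theorem}

\begin{remark}
Expanding \eqref{ell} gives $\ell_a=\sum_{j\ge2}(2j)^{-1}P_j\tr\Gamma_a^j$, where $P_j$ is the $j$-step return probability of the random walk. In the nematic model, $\tr\Gamma_0^j\to0$ as $j\to\infty$. On the other hand $\tr\Gamma_+^j\to N-1$, because of the Goldstone modes. Long loops therefore favor the ordered phase. The couplings \eqref{chain} give them enough weight to prevail even for $N=3$.
\end{remark}

\begin{remark}
For $\beta<\beta_c$ we prove that the order parameter is small, not that it vanishes. This does not affect the failure of the mean-field bound, which uses only the second line of \eqref{order}.
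\end{remark}

The paper is organized as follows. Section 2 describes the minimizers of the Maier-Saupe free energy. In Section 3 we interpolate between the lattice system and the complete graph, and prove estimates that are uniform along the interpolation. In Section 4 we linearize about the manifold of minimizers and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5.

\section{The Bingham distribution and the minimizers}

This section concerns the nematic model. Here $\omega(b)>0$ for $b\ne0$, and we define
\begin{equation}\label{betastar}
\beta_*=\inf_{b\ne0}\frac{|b|^2}{2\omega(b)},\qquad \alpha=\zeta\beta_*,\qquad \gamma_0=\frac{\beta_*}D .
\end{equation}
Then $\Psi_{\beta_*}\ge0$. Since $E$ is irreducible under $O(N)$ and $\tr\CC(0)=1$, the operator $\Gamma_0$ is $\gamma_0$ times the identity.

\subsection{The minimizers and the linearized operator}
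For $N=3$, the critical points were classified in \cite{FS,LZZ}, and the kernel and positivity of the linearized operator are described in \cite[Proposition 4.2]{LWZ}. The mean-field theory for general $N$ is studied in \cite{BC}. We give a direct proof of what we need.

\begin{proposition}\label{prop:A}
For every $N\ge3$, hypothesis {\rm(A)} holds with $\CM=\{\lambda_*S(e):|e|=1\}$, and $\gamma_0<1$. The operator $\Gamma_+$ has the eigenvalue $1$ with multiplicity $N-1$. Its remaining eigenvalues are $\gamma_\parallel<1$, counted once, and $\gamma_\perp<1$, counted $D-N$ times.
\end{proposition}

\begin{proof}
Let $[\,\cdot\,]$ be the average under the Bingham density, which is proportional to $e^U$ with $U=\sum_ib_in_i^2$. The integral of $(n_i\partial_j-n_j\partial_i)(n_in_je^U)$ over the sphere vanishes. Hence
\begin{equation}\label{ibp}
[n_i^2]-[n_j^2]=2(b_i-b_j)[n_i^2n_j^2].
\end{equation}

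{\bf Step 1. The uniaxial ray.}
Take $U=\eta n_1^2$ with $\eta\ge0$. Let $Z(\eta)$ be the uniform average of $e^U$, and put
\[
\lambda(\eta)=\frac{N[n_1^2]-1}{N-1},\qquad q(\eta)=\frac{\lambda(\eta)}\eta .
\]
The function $\lambda$ increases from $0$ to $1$. By \eqref{ibp}, $[n_1^2(1-n_1^2)]=(N-1)q/2$. Since $\lambda'=\zeta([n_1^4]-[n_1^2]^2)$, we obtain
\begin{equation}\label{riccati}
\lambda'=\Theta(\lambda)-\frac N2q,\qquad \Theta(\lambda)=\frac{(1+(N-1)\lambda)(1-\lambda)}N .
\end{equation}
This gives $q(0)=2/(N(N+2))$ and $\eta q'=\Theta(\lambda)-(1+N/2)q$. Differentiating once more,
\[
\big(\eta^{2+N/2}q'\big)'=\eta^{1+N/2}\,\Theta'(\lambda)\lambda' .
\]
The right side changes sign once, from positive to negative, and $q\to0$ at infinity. So there is $\eta_0>0$ such that $q'>0$ on $(0,\eta_0)$ and $q'<0$ on $(\eta_0,\infty)$.

Let $F(\eta)=\Psi_{\beta_*}(\eta S(e_1)/\alpha)$. Then
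\begin{equation}\label{F}
F(\eta)=\frac{\eta^2}{2\alpha\zeta}-\log Z(\eta)+\frac\eta N,\qquad
F'(\eta)=\frac\eta\zeta\Big(\frac1\alpha-q(\eta)\Big).
\end{equation}
We know that $F\ge0$ and $F(0)=0$, and that $q$ increases near $0$. This forces $\alpha q(0)<1$, which is the inequality $\gamma_0<1$. The quotient in \eqref{betastar} tends to $D>\beta_*$ as $b\to0$, and to infinity as $|b|\to\infty$. The infimum is therefore attained, and $\Psi_{\beta_*}$ has a zero $m\ne0$.

{\bf Step 2. Every zero is uniaxial.}
Diagonalize such an $m$, and write $\beta_*m\cdot S(n)=\sum_ib_in_i^2$ with $b_1\ge\dots\ge b_N$ and $b_1>b_N$. The equation $m=g(\beta_*m)$ gives $b_i-b_j=\alpha([n_i^2]-[n_j^2])$. By the symmetries $n_i\mapsto-n_i$, the matrix $e_i\otimes e_j+e_j\otimes e_i$ with $i\ne j$ is an eigenvector of $\Gamma_m$, with eigenvalue
\[
\gamma_{ij}=2\alpha[n_i^2n_j^2].
\]
Minimality gives $\gamma_{ij}\le1$, and \eqref{ibp} gives $\gamma_{ij}=1$ whenever $b_i\ne b_j$. Symmetrizing under the exchange of $n_i$ and $n_j$, we also find that
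\begin{equation}\label{swap}
\gamma_{ki}>\gamma_{kj}\qquad\text{if }b_i>b_j\text{ and }k\notin\{i,j\}.
\end{equation}
If $b_2>b_N$, then $\gamma_{12}>\gamma_{1N}=1$, which is impossible. Hence $b_2=\dots=b_N$, and $m=\eta S(e_1)/\alpha$ for a positive zero $\eta$ of $F$.

{\bf Step 3. Nondegeneracy.}
At a positive zero of $F$ we have $q=1/\alpha$. Since $F$ is positive near $0$, we also have $q>1/\alpha$ at some earlier point. So this zero is the unique solution $\eta_*>\eta_0$ of $q=1/\alpha$, and $\lambda_*=\lambda(\eta_*)$.

Under the stabilizer of $m$, the space $E$ splits into three inequivalent irreducible parts. These are the line through $m$, the tangent space of $\CM$, and the traceless symmetric matrices on $e_1^\perp$. On the tangent space the eigenvalue is $\gamma_{12}=1$. On the other two parts the eigenvalues are
\[
\gamma_\parallel=\alpha\lambda'(\eta_*)=1+\alpha\eta_*q'(\eta_*)<1,\qquad
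\gamma_\perp=\gamma_{23}<\gamma_{21}=1,
\]
where we used \eqref{swap}. Thus the Hessian of $\Psi_{\beta_*}$ is positive definite at $0$, and on the normal spaces of $\CM$. The quadratic lower bound in (A) follows by compactness.
\end{proof}

\subsection{Bounds on the eigenvalues}
The following bounds for $N=3$ are proved in the Appendix.

\begin{lemma}\label{lem:3}
If $N=3$, then $0.9076<\gamma_0<0.9092$, $\gamma_\parallel>0.9$ and $\gamma_\perp<0.41$.
\end{lemma}

For larger $N$ it suffices to bound $\gamma_0$.

\begin{lemma}\label{lem:N}
Let $\ve_N=(2/(N+2))^{1/2}$. Then $\gamma_0<2\ve_N-\ve_N^2$ for $N\ge4$, and $\gamma_0<\ve_N$ for $N\ge12$.
\end{lemma}

\begin{proof}
Take the probability density on $\mathbb S^{N-1}$ that is proportional to $|n_1|^s$. Under it, $n_1^2$ has the beta distribution with parameters $(s+1)/2$ and $(N-1)/2$, and $S(n)$ has mean $m=\frac{s}{N+s}S(e_1)$. Let $H(s)$ be its entropy relative to the uniform measure. By Jensen's inequality, $\omega(\beta_*m)\ge\beta_*|m|^2-H(s)$. Since $\Psi_{\beta_*}(m)\ge0$, it follows that $\beta_*\le2H(s)/|m|^2$.

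We have $H(0)=0$ and $H'(s)=s\operatorname{Var}(\log|n_1|)$. The variance equals
\[
\sum_{j\ge0}\Big(\frac1{(s+1+2j)^2}-\frac1{(s+N+2j)^2}\Big)
=\int_s^{s+N-1}\sum_{j\ge0}\frac{2\,\ud z}{(z+1+2j)^3}
\le\int_s^{s+N-1}\frac{\ud z}{2z^2}.
\]
In the last step we used the convexity of $z^{-3}$. Hence $H'(s)\le\frac{N-1}{2(s+N-1)}$, and $H(s)\le\frac{N-1}2\log(1+\frac s{N-1})$. Choose $s=3(N-1)$. Since $D=(N-1)/\ve_N^2$, we get
\[
\gamma_0\le\Big(\frac{4N-3}{3N-3}\Big)^2(\log4)\,\ve_N^2 .
\]
For $N\ge6$ the right side is less than $2.72\,\ve_N^2$, and $\ve_N\le\frac12$. For $N\ge12$ it is less than $2.58\,\ve_N^2$, and $\ve_N<0.378$. This proves both claims in these ranges.

For $N=4,5$ we use $F\ge0$ in \eqref{F}, in the form
\[
\beta_*\le\frac{\eta^2}{2\zeta^2(\log Z(\eta)-\eta/N)},\qquad
Z(\eta)=\sum_{j\ge0}\frac{(1/2)_j}{(N/2)_j}\frac{\eta^j}{j!},
\]
where $(z)_j$ is the rising factorial. The first ten terms give $Z(6)>18$ for $N=4$, and $Z(8)>34$ for $N=5$. So $\gamma_0<0.81$ and $\gamma_0<0.76$, respectively. The corresponding values of $2\ve_N-\ve_N^2$ exceed $0.82$ and $0.78$.
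\end{proof}

\section{Uniform estimates for the interpolated system}

In Sections 3 and 4, $\nu$ is any measure satisfying (A), and $J$ is admissible. Constants $C$, and those implied by $O(\cdot)$, depend only on $\nu$. The symbol $o(1)$ denotes a nonrandom quantity that tends to zero as $L\to\infty$, with all other parameters fixed. We often use the elementary inequality
\begin{equation}\label{elem}
1-\gamma z\ge\tfrac12(1-z)\qquad(0\le\gamma\le1,\ |z|\le1).
\end{equation}

\subsection{The interpolation}
Let $P$ be the matrix with entries $P_{xy}=1/V$. For $0\le t\le1$ put
\[
K=J^L-P,\qquad \CJ_t=P+tK=(1-t)P+tJ^L,\qquad w=KS .
\]
Interpolations between lattice and complete-graph couplings are familiar from spin glass theory \cite{GT}. The useful fact here is that $\CJ_t$ is reflection positive for every $t$.

We replace $J^L$ by $\CJ_t$ in \eqref{gibbs}, and denote the resulting finite-volume pressure by $p_L(\beta,t)$. The matrix $K$ annihilates constants, and it acts as $\hJ(k)$ on each Fourier mode $k\ne0$. In particular $\sum_xw_x=0$, and
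\begin{equation}\label{dt}
(S,\CJ_tS)=|M|^2+t(S,w),\qquad \partial_tp_L=\frac\beta2\langle(S,w)\rangle .
\end{equation}
The diagonal entries of $K$ and $\CJ_t$ are $o(1)$.

Since $|S_x|=1$, the conditional law of $S_x$ given the other spins is the tilted measure with field
\[
b_x=\beta\sum_{y\ne x}(\CJ_t)_{xy}S_y=\beta\big(M+tw_x-(\CJ_t)_{xx}S_x\big).
\]
Thus $\xi_x=S_x-g(b_x)$ satisfies
\begin{equation}\label{cond}
\langle\xi_x\mid S_y,\ y\ne x\rangle=0,\qquad
\langle\xi_x\otimes S_x\mid S_y,\ y\ne x\rangle=\CC(b_x).
\end{equation}

\begin{lemma}\label{lem:w}
For all $\beta>0$, $t\in[0,1]$ and large $L$,
\begin{equation}\label{wmom}
\langle|w_x|^2\rangle\le\frac{4D\delta}\beta,\qquad
\langle|w_x|^4\rangle\le\frac{C\delta^2}{\beta^2}.
\end{equation}
Moreover,
\begin{equation}\label{Sw}
-o(1)\le\langle(S,w)\rangle\le4D\delta+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $e\in E$ be a unit vector. We apply Gaussian domination (Lemma \ref{lem:GD}) to $\CJ_t$, with $f_y=sK_{xy}e$. By \eqref{elem},
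\[
\log\langle e^{s\,e\cdot w_x}\rangle
\le\frac{s^2}{2\beta V}\sum_{k\ne0}\frac{\hJ(k)^2}{1-t\hJ(k)}
\le\frac{s^2}{\beta V}\sum_{k\ne0}\frac{\hJ(k)^2}{1-\hJ(k)} .
\]
The Riemann sums on the right converge to \eqref{delta}, because the integrand is continuous away from $0$, is bounded by a multiple of $|k|^{-2}$, and $d\ge3$. So for large $L$, each component of $w_x$ is sub-Gaussian with variance parameter $4\delta/\beta$. This gives \eqref{wmom}.

The vector $w_x-K_{xx}S_x$ does not depend on $S_x$. Hence \eqref{cond} gives $\langle\xi_x\cdot w_x\rangle=o(1)$. Using $\sum_xw_x=0$, we obtain
\[
\langle(S,w)\rangle=\frac1V\sum_x\big\langle\big(g(\beta M+\beta tw_x)-g(\beta M)\big)\cdot w_x\big\rangle+o(1).
\]
Since $0\le\CC\le1$, each term in the sum lies between $0$ and $\beta\langle|w_x|^2\rangle$. This proves \eqref{Sw}.
\end{proof}

\subsection{Concentration near the minimizers}
The next lemma is a finite-volume form of the comparison in \cite{BC,BCC}.

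\begin{lemma}\label{lem:p}
For all $\beta>0$ and $t\in[0,1]$,
\[
p_\MF(\beta)\le p_L(\beta,t)\le-\langle\Psi_\beta(M)\rangle+\frac{\beta t}2\langle(S,w)\rangle+o(1).
\]
In particular, $p_L(\beta,0)\to p_\MF(\beta)$.
\end{lemma}

\begin{proof}
Let $m$ minimize $\Psi_\beta$, and consider independent spins tilted by the field $\beta m$. Their relative entropy per site is $\beta|m|^2-\omega(\beta m)$. The mean of $S_x\cdot S_y$ is at least $|m|^2$ for all $x,y$. The Gibbs variational principle now gives the lower bound.

For the upper bound, let $H$ be the entropy of the Gibbs measure relative to $\nu^{\otimes\Lambda}$. By \eqref{dt},
\[
p_L=\frac\beta2\big\langle|M|^2+t(S,w)\big\rangle-\frac HV .
\]
Put $G=V(\beta|M|^2-\omega(\beta M))$. Choose a $1/V$-net of the ball $|b|\le\beta$ whose cardinality is polynomial in $V$. The map $b\mapsto b\cdot M-\omega(b)$ is $2$-Lipschitz, so
\[
e^G\le e^2\sum_{b\text{ in the net}}e^{V(b\cdot M-\omega(b))}.
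\]
Each exponential in the sum has integral one under $\nu^{\otimes\Lambda}$. The entropy inequality $H\ge\langle G\rangle-\log\int e^G\ud\nu^{\otimes\Lambda}$ therefore gives $H/V\ge\langle G\rangle/V-o(1)$, as required.
\end{proof}

We now work in the window
\begin{equation}\label{window}
\beta=\beta_*+\sigma,\qquad|\sigma|\le\delta^{1/2},
\end{equation}
with $\delta_0$ so small that $\beta_*/2\le\beta\le2\beta_*$. Let $\pi(m)$ be a measurable choice of a point of $\CZ$ nearest to $m$, and put $\rho=\dist(M,\CZ)$. Let $W$ be the event that $M$ is in the phase not favored by $\sigma$:
\[
W=\{\pi(M)=0\}\ \text{ if }\sigma>0,\qquad W=\{\pi(M)\in\CM\}\ \text{ if }\sigma\le0 .
\]

\begin{lemma}\label{lem:conc}
In the window \eqref{window}, and for all $t\in[0,1]$,
\begin{align}
&p_\MF(\beta)=\tfrac12\lambda_*^2\max(\sigma,0)+O(\sigma^2),\label{pMF}\\
&\langle\rho^2\rangle+|\sigma|\,\langle1_W\rangle\le C\delta+o(1).\label{conc}
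\end{align}
\end{lemma}

\begin{proof}
For $|m|\le1$, Taylor's formula in $\beta$ gives
\[
\Psi_\beta(m)=\Psi_{\beta_*}(m)+\sigma\big(\tfrac12|m|^2-m\cdot g(\beta_*m)\big)+O(\sigma^2).
\]
The coefficient of $\sigma$ is Lipschitz in $m$, and it equals $-|m|^2/2$ on $\CZ$. By (A) and Young's inequality,
\[
\Psi_\beta(m)\ge\frac c2\dist(m,\CZ)^2-\frac\sigma2|\pi(m)|^2-C\sigma^2 .
\]
On $\CZ$ we have equality up to $O(\sigma^2)$. This proves \eqref{pMF}, and it also shows that
\[
\Psi_\beta(M)+p_\MF(\beta)\ge\frac c2\rho^2+\frac{\lambda_*^2}2|\sigma|1_W-C\sigma^2 .
\]
By Lemma \ref{lem:p} and \eqref{Sw}, the average of the left side is at most $C\delta+o(1)$. Since $\sigma^2\le\delta$, we obtain \eqref{conc}.
\end{proof}

\section{Rigorous derivation of the fluctuation correction}

\subsection{The linearized system}
For $t<1$ and a symmetric operator $0\le\Gamma\le1$ on $E$, define
\[
\CR_t(\Gamma)=\int\hJ\,(1-t\hJ\Gamma)^{-1}\ud k=\int t\hJ^{\,2}\,\Gamma(1-t\hJ\Gamma)^{-1}\ud k .
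\]
The two integrals agree because $\int\hJ\,\ud k=J(0)=0$. By \eqref{elem} and the resolvent identity,
\begin{equation}\label{Rbound}
|\CR_t(\Gamma)|\le2\delta,\qquad
|\CR_t(\Gamma)-\CR_t(\Gamma')|\le\frac{2\delta}{1-t}|\Gamma-\Gamma'| .
\end{equation}
The main step is to compute the derivative \eqref{dt} with an error smaller than $\delta$.

\begin{proposition}\label{prop:lin}
In the window \eqref{window}, and for $0\le t<1$,
\[
\Big|\beta\langle(S,w)\rangle-\big\langle\tr\big[\Gamma_{\pi(M)}\CR_t(\Gamma_{\pi(M)})\big]\big\rangle\Big|
\le\frac{C\delta^{3/2}}{1-t}+o(1).
\]
\end{proposition}

\begin{proof}
Extend $\Gamma_m$ to all $m\in E$ by
\[
\Gamma(m)=\frac{\beta_*\CC(\beta_*m)}{\max\{1,|\beta_*\CC(\beta_*m)|\}} .
\]
This map is Lipschitz, it satisfies $0\le\Gamma(m)\le1$, and it equals $\Gamma_m$ on $\CZ$. We write $\Gamma=\Gamma(M)$. This is a random operator on $E$, and it commutes with $K$, which acts on the sites. Comparison with the point $\pi(M)$ gives
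\begin{equation}\label{compare}
|\Gamma-\Gamma_{\pi(M)}|\le C\rho,\qquad
|\beta\,\CC(\beta M)-\Gamma_{\pi(M)}|\le C(\rho+|\sigma|).
\end{equation}

{\bf Step 1. The equation for the spin field.}
Define $r_x$ by $g(b_x)=g(\beta M)+t\Gamma w_x+r_x$. By Taylor's formula and \eqref{compare},
\begin{equation}\label{r}
|r_x|\le C(\rho+|\sigma|+|w_x|)|w_x|+o(1).
\end{equation}
Since $S_x=g(b_x)+\xi_x$ and $w=KS$, we have the exact equation
\[
(1-t\Gamma K)S=g(\beta M)+\xi+r .
\]
The operator $1-t\Gamma K$ is symmetric and bounded below by $1-t$. Let $T=K(1-t\Gamma K)^{-1}$. The field $TS$ is orthogonal to constants. Taking the inner product of the equation with $TS$, we get
\begin{equation}\label{split}
(S,w)=(TS,\xi)+(TS,r).
\end{equation}

{\bf Step 2. The remainder.}
We have $\|TS\|\le\|w\|/(1-t)$. Also $\langle\|w\|^4\rangle\le\langle|w_0|^4\rangle$, by Jensen's inequality and translation invariance. From \eqref{r} and the Cauchy-Schwarz inequality,
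\[
\langle\|w\|\,\|r\|\rangle\le C\Big(\langle(\rho+|\sigma|)^2\rangle^{1/2}+\langle|w_0|^2\rangle^{1/2}\Big)\langle|w_0|^4\rangle^{1/2}+o(1).
\]
By \eqref{wmom} and \eqref{conc}, it follows that
\begin{equation}\label{rem}
|\langle(TS,r)\rangle|\le\frac{C\delta^{3/2}}{1-t}+o(1).
\end{equation}

{\bf Step 3. The main term.}
By translation invariance,
\[
\langle(TS,\xi)\rangle=\sum_y\langle\xi_0\cdot T_{0y}S_y\rangle,\qquad
T_{0y}=\sum_{j\ge0}t^j(K^{j+1})_{0y}\,\Gamma^j .
\]
The blocks $T_{0y}$ depend on $S_0$ through $\Gamma(M)$. Let $T'_{0y}$ be obtained by replacing $\Gamma(M)$ with $\Gamma(M-S_0/V)$, which does not depend on $S_0$. Since $K^{j+1}=(J^L)^{j+1}-P$, the absolute row sums of $K^{j+1}$ are at most $2$. Therefore
\[
\sum_y|T_{0y}-T'_{0y}|\le\frac CV\sum_{j\ge1}jt^j=o(1).
\]
After this replacement, the terms with $y\ne0$ vanish by \eqref{cond}. The term with $y=0$ equals $\langle\tr[T'_{00}\,\CC(b_0)]\rangle$. Moreover,
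\[
T_{00}=\frac1V\sum_{k\ne0}\hJ(k)\big(1-t\hJ(k)\Gamma\big)^{-1}.
\]
For fixed $t<1$, this Riemann sum converges to $\CR_t(\Gamma)$ uniformly in $\Gamma$. Hence
\[
\beta\langle(TS,\xi)\rangle=\big\langle\tr\big[\CR_t(\Gamma)\,\beta\,\CC(b_0)\big]\big\rangle+o(1).
\]
Finally we replace both $\Gamma$ and $\beta\,\CC(b_0)$ by $\Gamma_{\pi(M)}$. By \eqref{Rbound} and \eqref{compare}, the error is at most
\[
\frac{C\delta}{1-t}\big\langle\rho+|\sigma|+|w_0|\big\rangle+o(1)\le\frac{C\delta^{3/2}}{1-t}+o(1).
\]
Together with \eqref{split} and \eqref{rem}, this proves the proposition.
\end{proof}

\subsection{The expansion of the pressure}

\begin{proposition}\label{prop:pressure}
Let $0<|\sigma|\le\delta^{1/2}$. Put $a=+$ if $\sigma>0$, and $a=0$ if $\sigma<0$. Then
\[
\big|p(\beta_*+\sigma)-p_\MF(\beta_*+\sigma)-\ell_a\big|\le C\Big(\frac{\delta^2}{|\sigma|}+\delta^{3/2}\log\frac1\delta\Big).
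\]
\end{proposition}

\begin{proof}
Define $\ell_a(t)$ by \eqref{ell}, with $t\hJ$ in place of $\hJ$. This function is continuous on $[0,1]$, with $\ell_a(0)=0$ and $\ell_a(1)=\ell_a$. For $t<1$,
\[
\ell_a'(t)=\tfrac12\tr[\Gamma_a\CR_t(\Gamma_a)],\qquad|\ell_a'(t)|\le D\delta .
\]
Outside the event $W$, the operator $\Gamma_{\pi(M)}$ has the spectrum of $\Gamma_a$. Hence \eqref{dt}, Proposition \ref{prop:lin} and \eqref{conc} give
\[
\limsup_L|\partial_tp_L-\ell_a'(t)|\le\frac{C\delta^2}{|\sigma|}+\frac{C\delta^{3/2}}{1-t}.
\]
We use this bound for $t\le1-\delta^{1/2}$. For the remaining $t$, the left side is at most $C\delta$ by \eqref{Sw}. Since $|\partial_tp_L|\le\beta$, we may integrate in $t$ and apply Fatou's lemma. The result follows from $p_L(\beta,0)\to p_\MF(\beta)$ and $p_L(\beta,1)\to p(\beta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We take $t=1$, and put $\mathcal E=(S,J^LS)=|M|^2+(S,w)$. Then $\partial_\beta p_L=\langle\mathcal E\rangle/2$.

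{\bf Step 1. The jump.}
Suppose that $p$ is differentiable at a point $\beta$ of the window \eqref{window}. For real $s$ close to $0$,
\[
V^{-1}\log\langle e^{sV\mathcal E/2}\rangle\to p(\beta+s)-p(\beta).
\]
The exponential Chebyshev inequality then shows that $\mathcal E\to2p'(\beta)$ in probability. Since $|\mathcal E|\le1$, the convergence also holds in mean. On the other hand, $\big|\mathcal E-|\pi(M)|^2\big|\le\|w\|+2\rho$. By \eqref{wmom} and \eqref{conc},
\begin{equation}\label{dich}
\limsup_L\big\langle\big|2p'(\beta)-|\pi(M)|^2\big|\big\rangle\le C\delta^{1/2}.
\end{equation}
The variable $|\pi(M)|^2$ takes only the values $0$ and $\lambda_*^2$. So $p'(\beta)$ lies within $C\delta^{1/2}$ of $0$ or of $\lambda_*^2/2$.

Let $\sigma_0=\delta^{3/4}$. If $|\sigma|\ge\sigma_0$, then \eqref{conc} gives $\limsup_L\langle1_W\rangle\le C\delta^{1/4}$, which is less than $\frac12$ for small $\delta_0$. By \eqref{dich}, the first alternative holds for $\sigma\le-\sigma_0$, and the second holds for $\sigma\ge\sigma_0$. Since $p'$ is nondecreasing, there is a point $\beta_c$ with $|\beta_c-\beta_*|\le\sigma_0$ such that
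\begin{equation}\label{slope}
p'(\beta)=\tfrac12\lambda_*^2\,1_{\{\beta>\beta_c\}}+O(\delta^{1/2})
\end{equation}
at every point $\beta\neq\beta_c$ of the window where $p$ is differentiable. This gives the jump of $p'$.

{\bf Step 2. The order parameter.}
Let $\beta>\beta_c$ be arbitrary. Choose a point $\beta'\in(\beta_c,\beta)$ of the window at which $p$ is differentiable. By convexity,
\[
\partial_\beta p_L(\beta,1)\ge\partial_\beta p_L(\beta',1)\to p'(\beta').
\]
Hence \eqref{Sw}, which holds for every $\beta$, gives
\[
\liminf_L\langle|M|^2\rangle\ge2p'(\beta')-4D\delta\ge\lambda_*^2-C\delta^{1/2}.
\]
For $\beta<\beta_c$ we argue in the same way, with $\beta'\in(\beta,\beta_c)$ and the lower bound in \eqref{Sw}. This proves \eqref{order}.

{\bf Step 3. The position of the jump.}
Integrating \eqref{slope}, we find
\[
p(\beta_*+\sigma_0)-p(\beta_*-\sigma_0)=\tfrac12\lambda_*^2(\beta_*+\sigma_0-\beta_c)+O(\delta^{5/4}).
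\]
By Proposition \ref{prop:pressure} and \eqref{pMF}, the same difference equals
\[
\tfrac12\lambda_*^2\sigma_0+\ell_+-\ell_0+O(\delta^{5/4}).
\]
Comparing the two expressions gives \eqref{main}. \qed

\section{The sign of the correction}

We return to the nematic model. Let $\varphi(z)=-\log(1-z)-z$. Since $\int\hJ\,\ud k=0$,
\begin{equation}\label{ellphi}
\ell_a=\frac12\int\tr\varphi(\hJ\,\Gamma_a)\,\ud k .
\end{equation}
For $-1\le z<1$, the Taylor series of $\varphi$ gives
\begin{equation}\label{phibound}
0\le\varphi(z)\le\frac{z^2}{1-z},\qquad\Big|\varphi(z)-\frac{z^2}2\Big|\le\frac{|z|^3}{1-z}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Summing the geometric series in \eqref{chain}, we get
\[
\hJ(k)=\frac{\chi(k_1)\tau(k')-\ve}{1-\ve},\qquad\ve=(1-\kappa)\tanh\frac1{2R},
\]
where
\[
\chi(k_1)=\Big(1+\frac{\sin^2(k_1/2)}{\sinh^2(1/(2R))}\Big)^{-1},\qquad
\tau(k')=1-\kappa+\frac\kappa{d-1}\sum_{j=2}^d\cos k_j .
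\]
Note that $0<\chi\le1$ and $0\le1-2\kappa\le\tau\le1$.

{\bf Step 1. Admissibility.}
Only reflection positivity needs proof. For the reflection in the first coordinate, $J^L_{x,\theta y}$ is a positive multiple of
\[
\big(e^{-(x_1+y_1-1)/R}+e^{-(L+1-x_1-y_1)/R}\big)\,h^L(x'-y'),
\]
where $h^L$ is the periodization of $h$. The first factor is a sum of two positive kernels of rank one. The second factor is positive semidefinite because $\tau\ge0$.

For the reflection in a coordinate $j\ge2$, the entry $J^L_{x,\theta y}$ vanishes unless $x'=y'$ and $x_j\in\{1,L/2\}$. Each nonzero block is a positive multiple of the periodization of $e^{-|x_1-y_1|/R}$. This is positive definite because $\chi>0$.

{\bf Step 2. The limit $R\to\infty$.}
Fix $\kappa$, and substitute $k_1=u/R$ with $|u|\le\pi R$. Then $\hJ\to\tau(k')/(1+u^2)$ pointwise. For $R\ge1$ we have
\[
\chi\le\frac1{1+u^2/\pi^2},\qquad\ve\le\frac1{2R},\qquad1-\hJ\ge\max\{1-\chi,1-\tau\}.
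\]
Consequently, with a constant that depends on $d$ and $\kappa$ but not on $R$,
\[
\frac{\hJ^{\,2}}{1-\hJ}\le\frac{C_{d,\kappa}}{(1+u^2)\min\{1,u^2+|k'|^2\}}.
\]
The right side is integrable on $\mathbb R\times[-\pi,\pi]^{d-1}$ since $d\ge3$. Thus $\delta=O(1/R)$ for fixed $d$ and $\kappa$, and Theorem \ref{thm1} applies for large $R$.

By \eqref{elem} and \eqref{phibound}, a multiple of the same function dominates the integrand in \eqref{ellphi}. For $0\le z\le1$ we compute
\[
\psi(z):=\frac1{2\pi}\int_{\mathbb R}\varphi\Big(\frac z{1+u^2}\Big)\ud u
=1-\sqrt{1-z}-\frac z2=\frac12\big(1-\sqrt{1-z}\big)^2 .
\]
Dominated convergence gives $R\,\ell_a\to\frac12\int\tr\psi(\tau\Gamma_a)\,\ud k'$, where $\ud k'$ is again normalized. By \eqref{main}, the expansion in Theorem \ref{thm2} holds with
\[
\mathsf B=\frac1{\lambda_*^2}\int\big(\tr\psi(\tau\Gamma_+)-\tr\psi(\tau\Gamma_0)\big)\,\ud k' .
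\]

{\bf Step 3. Positivity of $\mathsf B$.}
The function $\psi$ is continuous, nonnegative and increasing on $[0,1]$, and $\tau\to1$ uniformly as $\kappa\to0$. So it suffices to prove that
\[
\tr\psi(\Gamma_+)>D\,\psi(\gamma_0).
\]
Since $\psi(1)=\frac12$, Proposition \ref{prop:A} gives $\tr\psi(\Gamma_+)\ge\frac{N-1}2+\psi(\gamma_\parallel)$.

If $N=3$, then by Lemma \ref{lem:3},
\[
\tr\psi(\Gamma_+)>1+\psi(0.9)>1.233,\qquad5\,\psi(\gamma_0)<5\,\psi(0.9092)<1.221 .
\]
If $N\ge4$, then Lemma \ref{lem:N} gives $1-\gamma_0>(1-\ve_N)^2$. Hence
\[
D\,\psi(\gamma_0)<\frac{D\ve_N^2}2=\frac{N-1}2 .
\]
In both cases $\mathsf B>0$ for small $\kappa$. For large $R$ we then have $\beta_c<\beta_*$, and \eqref{order} gives long-range order for every $\beta\in(\beta_c,\beta_*)$. \qed

\subsection{Proof of Theorem \ref{thm3}}
The nearest-neighbor couplings are admissible, since the matrix $(J^L_{x,\theta y})$ is diagonal and nonnegative. The function $\hJ=d^{-1}\sum_j\cos k_j$ is an average of independent, bounded, centered variables. Hence
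\[
\int\hJ^{\,2}\ud k=\frac1{2d},\qquad\int\hJ^{\,4}\ud k\le\frac C{d^2},\qquad\int\hJ^{\,6}\ud k\le\frac C{d^3}.
\]
For $d\ge5$, the function $1-\hJ$ is the average of the corresponding functions of five coordinates, over all choices of these coordinates. By Jensen's inequality, $\int(1-\hJ)^{-2}\ud k$ is at most its value for $d=5$, which is finite. The Cauchy-Schwarz inequality now gives
\[
\delta=O(d^{-1}),\qquad\int\frac{|\hJ|^3}{1-\hJ}\,\ud k=O(d^{-3/2}).
\]
By \eqref{elem}, \eqref{ellphi} and \eqref{phibound},
\[
\ell_a=\frac{\tr\Gamma_a^2}{8d}+O(d^{-3/2}).
\]
The expansion of $\beta_c$ follows from \eqref{main}.

If $N=3$, Lemma \ref{lem:3} gives
\[
\tr\Gamma_0^2>5(0.9076)^2>4.1,\qquad\tr\Gamma_+^2<3+2(0.41)^2<3.4,
\]
so $\mathsf A_3>0$. If $N\ge12$, Lemma \ref{lem:N} and Proposition \ref{prop:A} give
\[
\tr\Gamma_0^2<D\ve_N^2=N-1\le\tr\Gamma_+^2,
\]
so $\mathsf A_N<0$. \qed

\section{Appendix}

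\subsection{Gaussian domination}
The following estimate is due to Fr\"ohlich, Simon and Spencer \cite{FSS}, and to \cite{FILS} for long-range couplings; see also \cite{Bis}. We recall the proof because we apply it to $\CJ_t$.

\begin{lemma}\label{lem:GD}
Consider the Gibbs measure with couplings $\CJ=\CJ_t$, where $0\le t\le1$. If $f:\Lambda\to E$ satisfies $\sum_xf_x=0$, then
\[
\Big\langle\exp\sum_xf_x\cdot S_x\Big\rangle\le\exp\Big(\frac1{2\beta}\sum_xf_x\cdot\big((1-\CJ)^{-1}f\big)_x\Big).
\]
\end{lemma}

\begin{proof}
For $\phi:\Lambda\to E$ put
\[
\mathfrak Z(\phi)=\int\exp\Big(-\frac\beta4\sum_{x,y}\CJ_{xy}|S_x+\phi_x-S_y-\phi_y|^2\Big)\prod_x\ud\nu(S_x).
\]
This is unchanged when a constant is added to $\phi$, and it tends to zero as the oscillation of $\phi$ tends to infinity. So it attains its maximum. Among the maximizers, choose $\phi$ with the fewest nearest-neighbor bonds on which it is not constant.

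Suppose that there is such a bond. After a translation, a reflection $\theta$ exchanges its endpoints. With $v=S+\phi$, the exponent is the sum of two one-sided terms, which are reflections of each other, and of
\[
\beta\sum_{x,y\in\Lambda_+}\CJ_{x,\theta y}\,v_x\cdot v_{\theta y}.
\]
This bilinear form is positive semidefinite, so its exponential is a positive semidefinite kernel. The Cauchy-Schwarz inequality gives $\mathfrak Z(\phi)^2\le\mathfrak Z(\phi^+)\mathfrak Z(\phi^-)$, where $\phi^\pm$ are the $\theta$-symmetric extensions of the two halves of $\phi$. Both of them are maximizers, and one of them has fewer nonconstant bonds. This is a contradiction.

Hence $\mathfrak Z(\phi)\le\mathfrak Z(0)$ for every $\phi$. Take $\phi=-\beta^{-1}(1-\CJ)^{-1}f$ and expand the square to obtain the lemma.
\end{proof}

\subsection{Some numerical bounds for $N=3$}

\begin{proof}[Proof of Lemma \ref{lem:3}]
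We use the notation of Proposition \ref{prop:A}. For $N=3$,
\[
Z(\eta)=\int_0^1e^{\eta x^2}\ud x=\sum_{j\ge0}\frac{\eta^j}{j!\,(2j+1)},\qquad
\lambda(\eta)=\frac3{4\eta}\Big(\frac{e^\eta}{Z(\eta)}-1\Big)-\frac12 .
\]
Let $Y(\eta)=\log Z(\eta)-\eta(1+\lambda(\eta))/3$. Since $\alpha=1/q(\eta_*)$, formula \eqref{F} gives $Y(\eta_*)=-F(\eta_*)=0$. Also $Y(0)=0$ and $Y'=-\eta^2q'/3$. So $Y$ is negative on $(0,\eta_*)$ and positive on $(\eta_*,\infty)$.

For $\eta\le3$, the terms of the series with $j\ge18$ sum to less than $10^{-8}$. The first eighteen terms give the following values, each correct to one unit in the last digit.
\[
\begin{array}{c|ccccc}
\eta&Z&\lambda&2/(3q)&\eta q'&Y\\ \hline
2.90&3.96768&0.42600&4.5383&-0.013&-0.00029\\
2.95&4.09252&0.43267&4.5454&-0.014&\phantom{-}0.00037
\end{array}
\]
Here $\eta q'=\Theta(\lambda)-5q/2$. It follows that $\eta_0<2.9<\eta_*<2.95$. Since $\beta_*=2/(3q(\eta_*))$, and both $\lambda$ and $1/q$ increase on this interval,
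\[
4.538<\beta_*<4.546,\qquad0.425<\lambda_*<0.433 .
\]
This gives the bounds on $\gamma_0=\beta_*/5$.

By \eqref{riccati} and $\alpha=3\beta_*/2$,
\[
\gamma_\parallel=\frac{\beta_*}2(1+2\lambda_*)(1-\lambda_*)-\frac32>\frac{4.538}2(1.866)(0.567)-\frac32>0.9 .
\]
Finally, $[n_2^2n_3^2]=\frac18[(1-n_1^2)^2]$ and $[n_1^2(1-n_1^2)]=1/\alpha$. Hence
\[
\gamma_\perp=\frac{\beta_*(1-\lambda_*)-1}4<\frac{4.546\,(0.575)-1}4<0.41 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Aizenman and B. Simon, {\it Local Ward identities and the decay of correlations in ferromagnets}, Commun. Math. Phys., 77(1980), 137-143.

\bibitem{AZ} N. Angelescu and V. A. Zagrebnov, {\it A lattice model of liquid crystals with matrix order parameter}, J. Phys. A, 15(1982), L639-L643.

\bibitem{Bis} M. Biskup, {\it Reflection positivity and phase transitions in lattice spin models}, Lecture Notes in Math., vol. 1970, Springer, 2009, 1-86.

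\bibitem{BC} M. Biskup and L. Chayes, {\it Rigorous analysis of discontinuous phase transitions via mean-field bounds}, Commun. Math. Phys., 238(2003), 53-93.

\bibitem{BCC} M. Biskup, L. Chayes and N. Crawford, {\it Mean-field driven first-order phase transitions in systems with long-range interactions}, J. Stat. Phys., 122(2006), 1139-1193.

\bibitem{Br} R. Brout, {\it Statistical mechanical theory of ferromagnetism. High density behavior}, Phys. Rev., 118(1960), 1009-1019.

\bibitem{DG} P. G. de Gennes and J. Prost, {\it The physics of liquid crystals}, second edition, Clarendon Press, Oxford, 1993.

\bibitem{DLP} W. Driessler, L. Landau and J. F. Perez, {\it Estimates of critical lengths and critical temperatures for classical and quantum lattice systems}, J. Stat. Phys., 20(1979), 123-162.

\bibitem{EG} C. Erignoux and A. Giuliani, {\it Nematic first order phase transition for liquid crystals in the van der Waals-Kac limit}, arXiv:2002.12875.

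\bibitem{FZ} U. Fabbri and C. Zannoni, {\it A Monte Carlo investigation of the Lebwohl-Lasher lattice model in the vicinity of its orientational phase transition}, Mol. Phys., 58(1986), 763-788.

\bibitem{FS} I. Fatkullin and V. Slastikov, {\it Critical points of the Onsager functional on a sphere}, Nonlinearity, 18(2005), 2565-2580.

\bibitem{Fi} M. E. Fisher, {\it Critical temperatures of anisotropic Ising lattices. II. General upper bounds}, Phys. Rev., 162(1967), 480-485.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, {\it Phase transitions and reflection positivity. I. General theory and long range lattice models}, Commun. Math. Phys., 62(1978), 1-34.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, {\it Infrared bounds, phase transitions and continuous symmetry breaking}, Commun. Math. Phys., 50(1976), 79-95.

\bibitem{Gr} R. B. Griffiths, {\it Correlations in Ising ferromagnets. III. A mean-field bound for binary correlations}, Commun. Math. Phys., 6(1967), 121-127.

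\bibitem{GT} F. Guerra and F. L. Toninelli, {\it Some comments on the connection between disordered long range spin glass models and their mean field version}, J. Phys. A, 36(2003), 10987-10995.

\bibitem{HCK} M. Holovko, D. di Caprio and I. Kravtsiv, {\it Maier-Saupe nematogenic fluid: field theoretical approach}, arXiv:1202.4548.

\bibitem{KPA} Y. Kiselev, S. A. Parameswaran and D. P. Arovas, {\it Order and disorder in $SU(N)$ simplex solid antiferromagnets}, arXiv:1410.2288.

\bibitem{KS} G. Kohring and R. E. Shrock, {\it Generalized isotropic-nematic phase transitions: critical behavior of 3D $P^N$ models}, Nucl. Phys. B, 285(1987), 504-518.

\bibitem{LL} P. A. Lebwohl and G. Lasher, {\it Nematic-liquid-crystal order: a Monte Carlo calculation}, Phys. Rev. A, 6(1972), 426-429.

\bibitem{LWZ} S. Li, W. Wang and P. Zhang, {\it Local well-posedness and small Deborah limit of a molecule-based $Q$-tensor system}, arXiv:1410.3286.

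\bibitem{LZZ} H. Liu, H. Zhang and P. Zhang, {\it Axial symmetry and classification of stationary solutions of Doi-Onsager equation on the sphere with Maier-Saupe potential}, Comm. Math. Sci., 3(2005), 201-218.

\bibitem{MS} W. Maier and A. Saupe, {\it Eine einfache molekular-statistische Theorie der nematischen kristallinfl\"ussigen Phase. Teil I}, Z. Naturforsch. A, 14(1959), 882-889.

\bibitem{Si} B. Simon, {\it Mean field upper bound on the transition temperature in multicomponent ferromagnets}, J. Stat. Phys., 22(1980), 491-493.

\bibitem{TS} O. Tchernyshyov and S. L. Sondhi, {\it Liquid-gas and other unusual thermal phase transitions in some large-$N$ magnets}, Nucl. Phys. B, 639(2002), 429-449.

\end{thebibliography}
\end{document}
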